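\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{All-Hops Shortest Paths by Squaring and Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an $n$-vertex directed graph with edge weights in $\{-M,\ldots,M\}$ and no negative cycles, and write $d_{\le h}(s,t)$ for the least weight of an $s$--$t$ path with at most $h$ edges. Vassilevska Williams, Xi, Xu and Zwick proved that, for given $s$ and $t$, these values can be found for all $h$ in randomized $\tO(Mn^\omega)$ time. We give a short, self-contained proof of their theorem. The algorithm repeatedly squares a matrix and discards a random half of the vertices. The analysis repeatedly bisects one fixed path. As a by-product, the time for the single-source version drops from $\tO(Mn^{\omega+1/2})$ to $\tO(\sqrt{M}\,n^{(3+\omega)/2})$.
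\end{abstract}

\section{Introduction}

A cheapest route between two vertices may use many edges, and it is natural to ask how the cost grows when fewer are allowed. Given a directed graph $G=(V,E,w)$ on $n$ vertices, let $d_{\le h}(s,t)$ be the least weight of a path from $s$ to $t$ with at most $h$ edges, or \emph{hops}. The \emph{all-hops} problem asks for this value for every $h<n$. Its \emph{single-pair} version fixes both $s$ and $t$, and its \emph{single-source} version fixes only~$s$.

The Bellman-Ford algorithm \cite{Bel58,For56} solves both versions in $O(n^3)$ time. Vassilevska Williams, Xi, Xu and Zwick \cite{VXXZ25} showed that fast matrix multiplication does better when the weights are small integers. The purpose of this note is to simplify the proof of their main theorem.

\subsection{Our results}

Let $\omega\ge 2$ be the exponent of matrix multiplication. As in \cite{VXXZ25}, we suppress the $o(1)$ in its definition. Our algorithms, like theirs, are Monte Carlo. The time bounds hold in the worst case, and \emph{with high probability} means that all outputs are simultaneously correct with probability at least $1-n^{-c}$, for any chosen constant $c>0$.

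\paragraph{Single-Pair All-Hops Shortest Paths.}
We reprove the following result.

\begin{restatable}{theorem}{SinglePair}
\label{thm:pair}
Given an $n$-vertex directed graph with edge weights in $\{-M,\ldots,M\}$ and no negative cycles, and two vertices $s$ and $t$, the values $d_{\le h}(s,t)$ for all $1\le h<n$ can be computed with high probability in $\tO(Mn^\omega)$ time.
\end{restatable}

This is Theorem~1.1 of \cite{VXXZ25}. The original proof maintains exact tables of hop-bounded distances on a decreasing sequence of random vertex samples. Passing from one sample to the next takes two inner loops. The first computes distances for windows of hop bounds around the powers of two, and the second assembles the windows into a full table. Each loop has its own path-splitting argument and its own running time analysis.

We use the single recurrence
\[
P\;\longleftarrow\; P^2 \text{ restricted to a random half of the remaining vertices},
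\]
where an entry of $P$ is a set of (hops, weight) pairs of walks. No entry is ever truncated to a range of hops, and no minimum is taken until the end. Since we never claim that an intermediate matrix holds distances, there are no windows to maintain and no hop budgets to divide. It is enough to show that any one simple $s$--$t$ path is likely to remain recorded, and this is an induction of a few lines (Claim~\ref{cl:bisect}). The only outside result needed is fast multiplication of integer matrices.

\paragraph{Single-Source All-Hops Shortest Paths.}
The intermediate matrices also improve the $\tO(Mn^{\omega+1/2})$ bound of \cite[Theorem~1.2]{VXXZ25}, by a factor of $\sqrt{M}\,n^{(\omega-2)/2}$.

\begin{restatable}{theorem}{SingleSource}
\label{thm:source}
Given an $n$-vertex directed graph with edge weights in $\{-M,\ldots,M\}$ and no negative cycles, and a vertex $s$, the values $d_{\le h}(s,v)$ for all vertices $v$ and all $1\le h<n$ can be computed with high probability in $\tO(\sqrt{M}\,n^{(3+\omega)/2})$ time.
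\end{restatable}

This application is given in Section~\ref{sec:source}, which is not needed for Theorem~\ref{thm:pair}.

\subsection{Related results}

The proof in \cite{VXXZ25} is the only earlier proof of Theorem~\ref{thm:pair} that we know of. We keep its two tools, nested random samples and products of bivariate polynomial matrices. We also keep the observation behind its running time: shrinking a matrix by some factor pays for increasing both degrees by that factor. Our contribution is the untruncated recurrence and its analysis.

The tools themselves are older. Hitting long paths with random vertices is due to Ullman and Yannakakis \cite{UY91}, and placing weights in exponents goes back to Yuval \cite{Yuv76} and to Alon, Galil and Margalit \cite{AGM97}. Zwick \cite{Zwi02} combined sampling with repeated squaring, and Yuster and Zwick \cite{YZ05} did so with nested samples. They split a path in its middle third, raise the hop bound by a factor of $3/2$ per round, and truncate the entries accordingly. The same schedule is used in the all-pairs algorithm and two of the distance oracles of \cite{VXXZ25}. Our bisection is a variant of this argument in which the split is so close to the midpoint that truncation becomes unnecessary.

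\section{Preliminaries}

We assume $n\ge2$ and $M\ge1$, and we set $\min\varnothing=\infty$. The notation $\tO$ hides factors polylogarithmic in the parameters involved. A \emph{walk} may repeat vertices and a \emph{simple path} may not. Either may have zero hops. The \emph{label} of a walk $p$ is the pair $\lambda(p)=(|p|,w(p))$ of its number of hops and its weight. Labels add when walks are concatenated.

\begin{definition}[product of set matrices]
If the entries of the square matrices $X$ and $Y$ are finite subsets of $\ZZ^2$, their product is given by
\[
(XY)[u,v]=\bigcup_z\,\{\alpha+\beta:\ \alpha\in X[u,z],\ \beta\in Y[z,v]\}.
\]
\end{definition}

We use the standard fact that two $N\times N$ matrices of $\ell$-bit integers can be multiplied in $\tO(\ell N^\omega)$ time, by combining fast matrix multiplication with fast integer multiplication \cite{SS71} (see, e.g., \cite{Zwi02}). The usual encoding, which also appears in \cite[Section~2]{VXXZ25}, transfers this to set matrices.

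\begin{lemma}
\label{lem:mult}
Let $D,K\ge1$. Two $N\times N$ matrices $X,Y$ whose entries are subsets of $\{0,\ldots,D\}\times\{-K,\ldots,K\}$ can be multiplied in $\tO(DKN^\omega)$ time.
\end{lemma}

\begin{proof}
Replace each set by the sum of $x^ay^{b+K}$ over its elements $(a,b)$. In entry $(u,v)$ of the product of these polynomial matrices, the coefficient of $x^ay^{b+2K}$ is nonzero exactly when $(a,b)\in(XY)[u,v]$. Every coefficient is at most $N(D+1)(2K+1)$. Let $R$ be the least power of two above this bound. As the degree in $x$ is at most $2D$, substituting $x=R$ and $y=R^{2D+1}$ turns the coefficients into separate base-$R$ digits. Hence one product of matrices of $O(DK\log R)$-bit integers suffices.
\end{proof}

\section{Single-Pair All-Hops Distances}
\label{sec:pair}

We now prove the main theorem.

\SinglePair*

\paragraph{Algorithm.}
Let
\[
k=\lceil\log_2 n\rceil,\qquad g=\lceil(c+4)\ln n\rceil,\qquad L=(k+1)g.
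\]
Order the vertices uniformly at random. For $0\le i\le k$, let $S_i$ consist of $s$, $t$ and the first $\lceil n/2^i\rceil$ vertices, so that $V=S_0\supseteq S_1\supseteq\cdots\supseteq S_k$. Let $W[u,v]$ be the set of labels of the $u$--$v$ walks with zero or one hops. Compute
\[
P_0=W^L,\qquad\quad P_{i+1}=P_i^2\ \text{ restricted to } S_{i+1}\times S_{i+1}\qquad(0\le i<k),
\]
and for each $h$ output
\begin{equation}
\label{eq:output}
\min\{\,b:\ (a,b)\in P_k[s,t],\ a\le h\,\}.
\end{equation}

\paragraph{Correctness.}
By induction on $i$, every element of $P_i[u,v]$ is the label of a $u$--$v$ walk with at most $2^iL$ hops. So \eqref{eq:output} is never smaller than $d_{\le h}(s,t)$.

For the other direction, call a simple path \emph{good} if, for each $0\le i\le k$, any $g2^i$ consecutive vertices on it include a vertex of $S_i$. A fixed set of $g2^i$ vertices avoids $S_i$ with probability at most $(1-g2^i/n)^{n/2^i}\le e^{-g}$. A simple path gives rise to at most $(k+1)n\le n^2$ such sets, so it is good except with probability at most $n^2e^{-g}\le n^{-c-2}$.

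We bisect a good path at a vertex of $S_{k-1}$, bisect both parts at vertices of $S_{k-2}$, and so on. A split in $S_i$ may miss the midpoint by $g2^i$ hops, but the remaining $i$ rounds of bisection shrink this excess to~$g$. The final pieces are therefore short enough to appear in $P_0$. The next claim makes this precise.

\begin{claim}
\label{cl:bisect}
Let $0\le i\le k$, and let $q$ be a subpath of a good path, running from $u\in S_i$ to $v\in S_i$. If $|q|\le 2^i(L-ig)$, then $\lambda(q)\in P_i[u,v]$.
\end{claim}

\begin{proof}
The case $i=0$ holds because $W^L$ contains the labels of all walks with at most $L$ hops. Assume the claim for some $i<k$, and let $q$ satisfy the hypotheses for $i+1$. Start $\lceil|q|/2\rceil$ hops along $q$ and move forward, if necessary, until reaching a vertex $z\in S_i$. Such a vertex exists because $v\in S_i$, and by goodness we move fewer than $g2^i$ hops. Thus $z$ splits $q$ into two parts with endpoints in $S_i$, each having at most
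\[
|q|/2+g2^i\;\le\;2^i\bigl(L-(i+1)g\bigr)+g2^i\;=\;2^i(L-ig)
\]
hops. Their labels lie in $P_i[u,z]$ and $P_i[z,v]$, so their sum $\lambda(q)$ lies in $P_{i+1}[u,v]$.
\end{proof}

Since $2^k(L-kg)=g2^k\ge n$, the label of every good $s$--$t$ path lies in $P_k[s,t]$. For each $h<n$ with $d_{\le h}(s,t)$ finite, fix in advance a simple path attaining it. One exists because removing a cycle increases neither the number of hops nor the weight. With probability at least $1-n^{-c}$ all these paths are good, and then \eqref{eq:output} equals $d_{\le h}(s,t)$ for every $h$.

\paragraph{Running time.}
As $L=O(\log^2n)$, Lemma~\ref{lem:mult} yields $P_0$ in $\tO(Mn^\omega)$ time. The matrix $P_i$ has dimension $O(n/2^i)$, so by Lemma~\ref{lem:mult} with $D=2^iL$ and $K=2^iLM$, squaring it takes time
\[
\tO\bigl(M\,4^i\,(n/2^i)^\omega\bigr)\;\le\;\tO(Mn^\omega),
\]
because $\omega\ge2$. There are $k=O(\log n)$ squarings. All outputs are obtained from one pass, in order of increasing $a$, over the $\tO(Mn^2)$ pairs $(a,b)$ in $P_k[s,t]$. This proves Theorem~\ref{thm:pair}. \qed

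\medskip
The variant for acyclic graphs noted in \cite{VXXZ25} needs no further argument. In such a graph every walk is simple, so replacing $a\le h$ by $a=h$ in \eqref{eq:output} gives the least weight of a path with \emph{exactly} $h$ hops.

\section{Single-Source All-Hops Distances}
\label{sec:source}

We turn to the application.

\SingleSource*

Following \cite[Section~4]{VXXZ25}, we extend the distances from each sample to the next larger one with a min-plus product, $(A\star B)[h,j]=\min_u\{A[h,u]+B[u,j]\}$. The bottleneck there is preparing the factors of these products, and the matrices $P_i$ remove it. For the product itself we use the bucketing method of Vassilevska Williams and Xu \cite{VX20} (see also \cite[Lemma~B.2]{CVX21}). We include the argument for completeness.

\begin{lemma}
\label{lem:minplus}
Let $r\le n\le m$. Let $A$ be an $n\times r$ matrix and $B$ an $r\times m$ matrix over $\ZZ\cup\{\infty\}$, whose finite entries have absolute value at most $Mn$ and at most $K\ge1$, respectively. For every integer $T\ge1$, the product $A\star B$ can be computed in $\tO\bigl(nm\,(T+Kr^{\omega-1}/T)\bigr)$ time.
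\end{lemma}

\begin{proof}
If $T\ge r$, use brute force. Otherwise, sort the finite entries in each row of $A$ and cut the sorted list into $O(r/T)$ buckets of size at most $T$. Call a bucket \emph{wide} if its largest and smallest values differ by more than $2K$.

Form a matrix $A'$ with one row per bucket. For a bucket of row $h$ with minimum $\mu$, the entry in column $u$ is $\min\{A[h,u]-\mu,\,2K\}$ if position $u$ belongs to the bucket, and $\infty$ otherwise. The product $A'\star B$ splits into $O\bigl((n/T)(m/r)\bigr)$ products of $r\times r$ matrices. Each takes $\tO(Kr^\omega)$ time by Lemma~\ref{lem:mult}, with a finite value $b$ represented by $\{(0,b)\}$ and $\infty$ by $\varnothing$.

Now fix $h$ and $j$, and consider the terms $A[h,u]+B[u,j]$. From $A'\star B$ we learn the least term in every bucket that is not wide, and which wide buckets contain a finite term. Scan the first two such wide buckets (or all, if there are fewer). Later ones can be ignored: their $A$-values exceed all those of the first by more than $2K$, while finite $B$-values differ by at most $2K$. This step costs $O(r/T+T)$ per pair $(h,j)$.
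\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
If $M>n^{3-\omega}$, Bellman-Ford meets the bound. Otherwise $Mn^\omega\le\sqrt M\,n^{(3+\omega)/2}$, so we can afford to run the algorithm of Section~\ref{sec:pair} with $t=s$, keeping all the matrices $P_i$. For each $v\in V$ and $0\le h<n$ with $d_{\le h}(s,v)$ finite, fix in advance a simple path attaining it. There are at most $n^2$ such paths, so with probability at least $1-n^{-c}$ all are good. Assume that they are.

For $i=k,k-1,\ldots,0$ we compute $d_{\le h}(s,v)$ for all $v\in S_i$ and $0\le h<n$. For $i=k$, by Claim~\ref{cl:bisect}, these values can be read from $P_k[s,v]$ as in \eqref{eq:output}. For $i<k$, let $H=g2^{i+1}$ and define
\[
A[h,u]=d_{\le h}(s,u),\qquad B[u,(v,a)]=\min\{\,b:\ (a,b)\in P_i[u,v]\,\}
\]
for $0\le h<n$, $u\in S_{i+1}$, $v\in S_i$ and $0\le a<H$. We claim that
\[
d_{\le h}(s,v)=\min_{0\le a\le\min\{h,\,H-1\}}\,(A\star B)[h-a,(v,a)].
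\]
Every finite term on the right is the weight of an $s$--$v$ walk with at most $h$ hops. Conversely, split the path fixed for $v$ and $h$ at its last vertex $u\in S_{i+1}$, which exists because $s\in S_{i+1}$. By goodness the suffix has $a<H$ hops. Since $i<k$, we have $H\le2^i(L-ig)$, so Claim~\ref{cl:bisect} shows that the suffix has weight at least $B[u,(v,a)]$. The prefix has at most $h-a$ hops, and hence weight at least $A[h-a,u]$. This proves the identity.

Apply Lemma~\ref{lem:minplus} with $r=|S_{i+1}|$, $m=H|S_i|$ and $K=MH$. Here $n\le m\le\tO(n)$ and $K=\tO(Mn/r)$, so $Kr^{\omega-1}=\tO(Mn^{\omega-1})$. With $T=\lceil\sqrt{Mn^{\omega-1}}\,\rceil$, the product takes $\tO(\sqrt M\,n^{(3+\omega)/2})$ time. The minima over $a$ take another $O(nm)=\tO(n^2)$ time. There are $O(\log n)$ values of $i$, and the last has $S_0=V$.
\end{proof}

\end{document}
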